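\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Zi}{\mathbb{Z}[i]}
\DeclareMathOperator{\supp}{supp}

\title{The Optimal Tradeoff between Degrees of Freedom and User Scaling in Interfering Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines, over all coding schemes, how many degrees of freedom (DoF) user selection can provide in an interfering broadcast channel. There are $K$ transmitters with $N_t$ antennas, each having $N$ users with $N_r$ antennas. The Rayleigh fading is independent across channel uses. Each transmitter knows only the channels of its own users and selects a bounded number of them at a time. We prove that the sum capacity at power $P$ is at most $(N_t+N_r)\log P+\log N+O((\log P)^{3/4})$. We then match the leading terms by combining user selection with lattice signaling. For single-antenna transmitters and $N=P^{\alpha+o(1)}\to\infty$, the DoF region is exactly $\{0\le d_k\le1,\ \sum_k d_k\le N_r+1+\alpha\}$ for every $\alpha\ge0$. With multiple transmit antennas, the region is determined whenever $\alpha\ge N_t\lceil N_r/N_t\rceil-N_r$. The converse replaces subspace measures of alignment by the resolution at which the interference leaves gaps, and controls this resolution with a projection estimate and a planting argument.
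\end{abstract}

\begin{IEEEkeywords}
Multiuser diversity, degrees of freedom region, user scaling law, converse, interfering broadcast channel
\end{IEEEkeywords}

\section{Introduction}

The throughput of a dense cellular network is limited by interference. Interference alignment removes much of this limitation when the transmitters know every channel. It gives $K/2$ degrees of freedom (DoF) in the $K$-user interference channel \cite{CJ}, but the required channel knowledge must be exchanged between cells. For two cells, Suh, Ho and Tse \cite{SHT} showed that feedback inside each cell already suffices to approach one DoF per cell.

Multiuser diversity offers another way to avoid this exchange. A transmitter with many users can serve those whose interference happens to be aligned. This approach, opportunistic interference alignment, was studied for the uplink in \cite{JPS} and for three downlink cells in \cite{LC}. For the $K$-transmitter interfering broadcast channel (IBC), Lee, Choi and Rao \cite{LCR} proved that $N\propto P^{d(K-N_r)}$ users suffice for $d\le1$ DoF per single-antenna transmitter. With $N_t$ transmit antennas their exponent is $(d/N_t)(KN_t-N_r)$. The DoF region of multi-cell random beamforming was found in \cite{NZH}. Intra-cell zero-forcing lowers the exponent for $S$ streams per cell to $(K-1)S-N_r+1$ \cite{YSJSP}. For a related link selection problem, \cite{TW} also gives a necessary scaling, assuming single-user decoders.

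All of these laws describe particular receivers, which treat the residual interference as noise. They leave open what multiuser diversity is really worth. A structured code might need far fewer users, and to our knowledge no published bound valid for all codes shows that $N$ must grow as a power of $P$.

In this paper, we find the whole tradeoff between DoF and user scaling. Our main findings are as follows.
\begin{itemize}
\item If each transmitter selects at most $m$ users at a time, every code satisfies
\[
\textstyle\sum_k\R_k\le(N_t+N_r)\log P+\log N+O\big(m(\log P)^{3/4}\big).
\]
Thus the entire network gains only $\log N$ bits from multiuser diversity, to leading order.
\item For $N_t=1$ and $N=P^{\alpha+o(1)}\to\infty$, the DoF region is given by $0\le d_k\le1$ and $\sum_kd_k\le N_r+1+\alpha$. The optimal user exponent for DoF $d$ per transmitter is therefore $(Kd-N_r-1)^+$.
\item For general $N_t$, the region is given by $0\le d_k\le N_t$ and $\sum_kd_k\le N_t+N_r+\alpha$ whenever $\alpha\ge N_t\lceil N_r/N_t\rceil-N_r$.
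\item For any fixed $N$, the sum DoF is at most $N_t+N_r$, regardless of $K$. With single antennas, no number of cells improves on the two DoF approached in \cite{SHT}.
\end{itemize}
The converse assumes that the fading is independent across channel uses. The regions are approached as the constant $m$ grows.

Several ingredients come from earlier work. The discretization and the collision count in Lemma~\ref{lem:hash} are in the spirit of aligned image sets \cite{DJ}, and fractal dimension was related to DoF in \cite{WSV}. Lemma~\ref{lem:proj} is a multi-slot version of Falconer's exceptional set estimate \cite{Fal}, proved by the usual separation of high and low frequencies. The coupling in Lemma~\ref{lem:plant} is the one used for the spread lemma in \cite{MNSZ}; see \cite{Rao,Tao} for related entropy arguments. Our choice of depth profile resembles the density-restoring partitions of \cite{GPW}. The achievable scheme uses modulo reception \cite{NG,HC}, binning \cite{Mar}, the intra-cell precoding idea of \cite{SHT}, and nearly rational directions as in \cite{KM}.

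Section II formulates the problem. Section III introduces the interference depth profile, and Section IV uses it to prove the converse. Section V gives the matching scheme. Section VI derives the DoF regions, Section VII compares them with the law of \cite{LCR}, and Section VIII concludes.

\noindent -- \emph{Notations}

Logarithms are in base two, $[n]=\{1,\dots,n\}$, and $\dagger$ denotes the conjugate transpose. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices. We identify $\mathbb{C}^r$ with $\mathbb{R}^{2r}$ and write $\Zi$ for the Gaussian integers. The letter $c$ denotes a positive constant that may change from line to line. In Sections II--IV, $c$ and the constants in $O(\cdot)$ depend only on $(K,N_t,N_r)$.

\section{Problem Formulation}

\subsection{System Model}

Transmitter $k\in[K]$ has $N_t$ antennas and a group $\cU_k$ of $N$ users with $N_r$ antennas each. We assume $N_r\le(K-1)N_t$, since otherwise zero-forcing removes all inter-cell interference. In slot $t\in[n]$, the signal at user $u$ is
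\[
\mathbf{y}_u(t)=\sum_{j=1}^K\mathbf{H}_{u,j}(t)\mathbf{x}_j(t)+\mathbf{z}_u(t).
\]
All channel and noise entries are independent $\mathcal{CN}(0,1)$ variables, also across $t$. Let $\cH_k$ collect all matrices $\mathbf{H}_{u,j}(t)$ with $u\in\cU_k$, and let $\cH=(\cH_k)_k$.

Transmitter $k$ knows $\cH_k$ perfectly and noncausally. As a function of $\cH_k$, it assigns a set of slots $\cT_u\subset[n]$ to each $u\in\cU_k$, selecting at most $m$ users in any slot. Every user has an independent uniform message $M_u$ of rate $R_u$. The codeword of transmitter $k$ is an arbitrary function of $\cH_k$ and its users' messages, subject to $\E\sum_t\|\mathbf{x}_k(t)\|^2\le nP$. User $u$ decodes from $Y_u=(\mathbf{y}_u(t))_{t\in\cT_u}$ and $\cH$. The schemes of \cite{LCR} use $m\le N_t$, and $m=N$ lets every user receive in every slot.

\subsection{Problem Description}

Rates are achievable if the error probability vanishes as $n\to\infty$. The rate of transmitter $k$ is $\R_k=\sum_{u\in\cU_k}R_u$. Now let $P\to\infty$ with
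\[
N\to\infty,\qquad \log N/\log P\to\alpha\in[0,\infty).
\]
A tuple $(d_1,\dots,d_K)$ is achievable if, for some fixed $m$, there are achievable rates with $\liminf\R_k/\log P\ge d_k$ for all $k$. The DoF region $\cD(\alpha)$ is the closure of the set of achievable tuples. It is convex by time sharing, and our goal is to find it.

\subsection{Reduction to Discrete Signals}

Until the end of Section IV, we fix a code and assume that $P$ is large and $\log N\le(\log P)^2$. Put
\[
q=\lceil(\log P)^{1/4}\rceil,\qquad \Lambda=\lceil(\log P)/(2q)\rceil,\qquad B=2^\Lambda.
\]
Then
\begin{equation}\label{eq:par}
\log P\le2q\Lambda\le\log P+2q,\qquad q^3=O(\Lambda),\qquad\Lambda=O((\log P)^{3/4}).
\end{equation}
For $\ell\in[q]$, let $[\mathbf{v}]_\ell$ be the half-open grid cube of side $B^{-\ell}$ containing $\mathbf{v}$. Let $[\mathbf{v}]_0$ be the whole space.

Write $\mathbf{x}_j(t)/\sqrt P=\mathbf{a}_j(t)+\mathbf{s}_j(t)+O(B^{-q})$. In each real coordinate, $\mathbf{a}_j(t)$ is the integer part and $\mathbf{s}_j(t)$ consists of the first $q$ base-$B$ digits of the fractional part. We denote these sequences by $A_j$ and $S_j$, and put $A=(A_j)_j$, $S=(S_j)_j$ and $S_{-k}=(S_j)_{j\ne k}$. The power constraint gives $H(A)\le cn$.

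Let $\mathbf{H}_u(t)=[\mathbf{H}_{u,1}(t),\dots,\mathbf{H}_{u,K}(t)]$, and let $\mathbf{s}(t)$ stack the vectors $\mathbf{s}_j(t)$. Delete from $\cT_u$ the slots with $\|\mathbf{H}_u(t)\|>B$. From now on $\cT_u$ is the reduced set, while $Y_u$ is still the original observation. Define
\[
\bar Y_u=\big([\mathbf{H}_u(t)\mathbf{s}(t)]_q\big)_{t\in\cT_u}.
\]

\begin{lemma}\label{lem:red}
Achievable rates satisfy
\[
n\R_k\le\sum_{u\in\cU_k}I(M_u;A,\bar Y_u|\cH)+cmn\Lambda+o(n).
\]
\end{lemma}
\begin{proof}
By Fano's inequality, it suffices to bound $\sum_uI(M_u;Y_u|A,\bar Y_u,\cH)$. Each term is at most the conditional differential entropy of $Y_u$ minus that of its noise. In a retained slot, $(A,\bar Y_u,\cH)$ determines the noiseless signal within distance $c\sqrt PB^{1-q}\le cB$. The Gaussian entropy bound then gives $O(\Lambda)$ for each of the at most $mn$ retained pairs $(u,t)$. In a deleted slot the distance is at most $c\sqrt P\|\mathbf{H}_u(t)\|$. These slots contribute at most
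\[
nN\,\E\big[1\{\|\mathbf{H}_u(1)\|>B\}N_r\log(1+cP\|\mathbf{H}_u(1)\|^2)\big]\le cnNe^{-B^2/2}\log P\le cn.\qedhere
\]
\end{proof}

\section{Interference Depth Profile}

\subsection{Where Can the Desired Signal Get Through?}

Interference that is evenly spread at all resolutions below some level hides the digits of the desired signal below that level. A user can exploit fine digits only if its interference leaves gaps at a fine resolution. A lattice may leave such gaps while spanning all $N_r$ dimensions, so a converse cannot rest on a subspace measure such as that of \cite{LCR}. We instead record, slot by slot, the finest resolution at which gaps occur.

We will compare the users with a virtual observer who receives about $(N_t+N_r)\log P$ bits per slot. The observer turns out to need only about $\log N$ further bits per slot to recover every digit that is useful to any user. This is the cost of naming the user with the finest gap.

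\subsection{Preliminaries}

A \emph{profile} is a vector $\sigma\in\{0,\dots,q\}^n$, and $|\sigma|=\sum_t\sigma_t$. For a sequence $V=(\mathbf{v}(t))_t$, the \emph{$\sigma$-box} containing $V$ is $[V]_\sigma=\prod_t[\mathbf{v}(t)]_{\sigma_t}$. For $\cA\subset[n]$, let $1_\cA$ be the indicator profile, and let $\sigma1_\cA$ be the entrywise product.

Suppose that $V\sim\mu$ and that $\sigma$ is a function of $V$ supported in a fixed set of $f$ slots. The weights $\mu(Q)(q+1)^{-f}$ on pairs $(\sigma,Q)$, with $Q$ a $\sigma$-box, sum to at most one. Hence
\begin{equation}\label{eq:kraft}
H(\sigma,[V]_\sigma)\le\E[-\log\mu([V]_\sigma)]+f\log(q+1).
\end{equation}

Let $\kappa=2(N_t+N_r)$. For $t\in[n]$ and $\ell\in[q]$, let $\phi_{t,\ell}$ be a uniformly random function from the cubes of side $B^{-\ell}$ in $[0,1)^{2KN_t}$ to $[B^\kappa]$. These functions are independent. The \emph{hash} of $S$ is $\phi(S)=(\phi_{t,\ell}([\mathbf{s}(t)]_\ell))_{t,\ell}$. Our first lemma bounds the uncertainty that it leaves.

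\begin{lemma}\label{lem:hash}
Let $S\sim\mu$ be independent of $\phi$, and let $\omega$ be a fixed profile with $f$ nonzero entries. There is a function $\Xi$ of $S$, whose value determines a profile $\rho\le\omega$ and a number $p>0$, with the following properties. Given $\Xi$, the sequence $S$ lies in one $\rho$-box and each $\omega$-box has probability at most $p$. Moreover,
\[
H([S]_\omega|\phi,\phi(S))\le\E\big[\log(1/p)-\kappa\Lambda|\omega-\rho|\big]+c\Lambda f.
\]
\end{lemma}
\begin{proof}
We may assume $f\ge1$. As a trial posterior for $[S]_\omega$, use $\mu$ conditioned on the $\omega$-boxes that match the observed hash values with $\ell\le\omega_t$. A box that agrees with $[S]_\omega$ exactly down to the profile $\rho$ matches with probability $B^{-\kappa|\omega-\rho|}$. The cross-entropy bound and Jensen's inequality give
\[
H([S]_\omega|\phi,\phi(S))\le\E\log\sum_{\rho\le\omega}\frac{\mu([S]_\rho)}{\mu([S]_\omega)}B^{-\kappa|\omega-\rho|}.
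\]
Let $\rho=\rho(S)$ index a largest term, and let $\iota=\lfloor\log(\mu([S]_\rho)/\mu([S]_\omega))\rfloor$. The sum has at most $(q+1)^f$ terms, so the right side is at most $\E[\iota-\kappa\Lambda|\omega-\rho|]+c\Lambda f$.

Put $\Xi=(\rho,[S]_\rho,\iota)$. Given $\Xi=\xi$, every $\omega$-box has probability at most $p=2^{-\iota}\mu([S]_\rho)/\Pr[\Xi=\xi]$. By \eqref{eq:kraft},
\[
\E\log(1/p)=\E\iota+\E[-\log\mu([S]_\rho)]-H(\Xi)\ge\E\iota-f\log(q+1)-H(\iota).
\]
Finally, $\iota\ge0$ and $\E\iota\le H([S]_\omega)\le cq\Lambda f$. Thus $H(\iota)\le\log(e(1+\E\iota))\le c\Lambda f$.
\end{proof}

We next formalize gaps. A union $E$ of $\omega$-boxes in $(\mathbb{C}^{N_r})^n$ is \emph{$\omega$-sparse} if, for every $\cA\subset\supp\omega$, each $(\omega-1_\cA)$-box contains at most
\[
B^{(2N_r-1/q)|\cA|}
\]
of the boxes of $E$. Fixing the coordinates outside a set $F\subset\supp\omega$ gives a slice that is $\omega1_F$-sparse.

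Let $N_I=(K-1)N_t$. For a sequence $G=(\mathbf{G}(t))_t$ of $N_r\times N_I$ matrices, write $GV=(\mathbf{G}(t)\mathbf{v}(t))_t$. Let $\mathsf{P}_0$ be the law of $G$ with independent $\mathcal{CN}(0,1)$ entries. The next lemma shows that a well-spread input leaves gaps only if the channel law is far from $\mathsf{P}_0$.

\begin{lemma}\label{lem:proj}
Let $\rho\le\omega$ be fixed profiles, $F=\supp\omega$ and $f=|F|$. Let $V$ be a discrete random sequence with entries in $[0,1)^{2N_I}$ that lies in one $\rho$-box and gives each $\omega$-box probability at most $p$. Let $(G,Z)$ be jointly distributed with $V$. Suppose that, almost surely, $\|\mathbf{G}(t)\|\le B$ on $F$ and $GV$ lies in an $\omega$-sparse set determined by $(G,Z)$. Then
\[
\log(1/p)-2N_r\Lambda|\omega-\rho|\le D(\mathsf{P}_G\|\mathsf{P}_0)+cq^2I(V;G,Z)+c\Lambda f.
\]
\end{lemma}
\begin{proof}
Only the slots in $F$ matter, and we may assume $f\ge1$. Let $\mu$ be the law of $V$. For a deterministic $G$, let $\lambda_G$ be the density of $GV+U$. Here $V\sim\mu$, and the $U(t)$ are independent of $V$ and of each other, uniform on $[-B^{-\omega_t},B^{-\omega_t}]^{2N_r}$.

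Fix an even Schwartz function $\varphi$ on $\mathbb{C}^{N_r}$ whose Fourier transform has values in $[0,1]$ and equals one on the unit ball. Let $L_t$ be the convolution in variable $t$ with multiplier $\hat\varphi(B^{1-\omega_t}\xi_t)$. For $\cA\subset F$, define
\[
\Pi_\cA=\prod_{t\in\cA}L_t\prod_{t\in F\setminus\cA}(1-L_t),\qquad
\Phi(G)=B^{-2N_r|\rho|}\sum_{\cA\subset F}B^{-2N_Iq|\cA|}\|\Pi_\cA\lambda_G\|_2^2.
\]
The operators $\Pi_\cA$ are self-adjoint and sum to the identity.

\emph{Step 1: the mean of $\Phi$.} For $G\sim\mathsf{P}_0$, the Gaussian characteristic function gives
\begin{equation}\label{eq:char}
\E|\hat\mu(G^\dagger\xi)|^2=\iint\exp\Big(-\pi^2\sum_{t\in F}\|\xi_t\|^2\|\mathbf{v}(t)-\mathbf{v}'(t)\|^2\Big)d\mu\,d\mu.
\end{equation}
Where the multiplier of $\Pi_\cA$ is nonzero, $\|\xi_t\|\ge B^{\omega_t-1}$ for all $t\notin\cA$. Fix the first sequence in \eqref{eq:char} and sum over the $\omega$-boxes of the second, each of mass at most $p$. A slot in $\cA$ has at most $B^{2N_Iq}$ cubes. For a slot outside $\cA$, the suprema of the Gaussian factor over the cubes sum to at most $cB^{2N_I}$. Hence \eqref{eq:char} is at most $pB^{2N_Iq|\cA|+cf}$ at these frequencies. The density of $U$ has squared $L^2$ norm at most $B^{2N_r|\omega|}$, so Plancherel's theorem yields
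\begin{equation}\label{eq:mean}
\E_{\mathsf{P}_0}\Phi\le pB^{2N_r|\omega-\rho|+cf}.
\end{equation}

\emph{Step 2: the mass of a sparse set.} Fix $G$ with $\|\mathbf{G}(t)\|\le B$ on $F$, and fix an $\omega$-sparse set $E$. Discard the boxes of $E$ that miss the image of the support of $\mu$. In slot $t$ this image has diameter $O(B^{1-\rho_t})$, so $E$ now has volume at most $B^{-2N_r|\rho|+cf}$. Adding $U$ keeps a point in its $\omega$-box with probability $4^{-N_rf}$. Therefore
\[
\mu\{v:Gv\in E\}\le4^{N_rf}\sum_{\cA\subset F}|\langle\Pi_\cA\lambda_G,1_E\rangle|.
\]

We bound each term in two ways. Fix the coordinates outside $\cA$. By sparsity, $E$ fills at most a fraction $B^{-|\cA|/q}$ of any product of grid cubes with sides $B^{1-\omega_t}$, $t\in\cA$. The suprema of any translate of $|\varphi|$ over the unit grid cubes have a uniformly bounded sum. Hence $\|\prod_{t\in\cA}L_t1_E\|_\infty\le c^fB^{-|\cA|/q}$. Each $1-L_t$ is bounded on $L^\infty$ by a constant, so the term is at most $c^fB^{-|\cA|/q}$. By the Cauchy--Schwarz inequality, it is also at most $B^{N_Iq|\cA|+cf}\Phi(G)^{1/2}$.

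Take the geometric mean of these two bounds with weight $\eta=1/(1+N_Iq^2)$ on the second. The powers of $B^{|\cA|}$ cancel. Summing over the $2^f$ sets $\cA$ gives
\begin{equation}\label{eq:mass}
\mu\{v:Gv\in E\}\le c^f\big(B^{cf}\Phi(G)^{1/2}\big)^\eta.
\end{equation}

\emph{Step 3: change of measure.} Given $(G,Z)$, the law of $V$ is supported on $\{v:Gv\in E\}$. Its divergence from $\mu$ is thus at least $-\log\mu\{v:Gv\in E\}$. Averaging and using \eqref{eq:mass},
\[
-\E\log\Phi(G)\le(2/\eta)\big(I(V;G,Z)+cf\big)+c\Lambda f.
\]
The Donsker--Varadhan inequality gives $\E\log\Phi(G)\le\log\E_{\mathsf{P}_0}\Phi+D(\mathsf{P}_G\|\mathsf{P}_0)$. Combining these with \eqref{eq:mean} and $1/\eta=O(q^2)=O(\Lambda)$ proves the lemma.
\end{proof}

The last preliminary couples any random set of slots with a Bernoulli sample, so that the uncovered part reveals little.

\begin{lemma}\label{lem:plant}
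Let $\cV\subset[n]$ be a random set, jointly distributed with $Z$. One can define a set $\cW$ jointly with $(\cV,Z)$ such that $\cW$ is independent of $Z$, contains each slot independently with probability $1/q$, and satisfies
\[
I(\cV;\cW,\cV\setminus\cW|Z)\le\E|\cV|\log(2q).
\]
\end{lemma}
\begin{proof}
Work conditionally on $Z$. Draw $\cW$ with the stated law, and independently draw $\cV'$ with the law of $\cV$. Put $\cW'=\cW\cup\cV'$. Then draw $\cV$ from the conditional law of $\cV'$ given $\cW'$, using fresh randomness. The pairs $(\cV,\cW')$ and $(\cV',\cW')$ have the same law. In particular, $\cV$ has the correct law and $\cV\subset\cW'$, so $\cV\setminus\cW\subset\cV'$. Consequently,
\[
I(\cV;\cW,\cV\setminus\cW)\le I(\cV;\cW,\cV')+H(\cV\setminus\cW|\cV')\le I(\cV';\cW')+\E|\cV|.
\]
Given $\cV'$, the law of $\cW'$ has divergence $|\cV'|\log q$ from the law of $\cW$. Hence $I(\cV';\cW')\le\E|\cV|\log q$.
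\end{proof}

\subsection{Depth Profile at Each User}

Fix $u\in\cU_k$. Let $G_u$ be the sequence of matrices $[\mathbf{H}_{u,j}(t)]_{j\ne k}$, and let $J_u=G_uS_{-k}$ be the interference. Put $\Omega_k=(\cH_j,A_j)_{j\ne k}$. The messages and channel knowledge of different transmitters are independent. Therefore the conditional law $\nu$ of $J_u$ given $(A,\cH)$ depends only on $(\Omega_k,G_u)$.

The \emph{interference depth profile} of user $u$ is
\begin{equation}\label{eq:depth}
\sigma^u=\underset{\sigma:\ \supp\sigma\subset\cT_u}{\arg\max}\ \nu([J_u]_\sigma)\,B^{(2N_r-1/q)|\sigma|},
\end{equation}
with ties broken lexicographically. The next lemma shows that it marks the last resolution with gaps, and that finer digits are useless to the user.

\begin{lemma}\label{lem:depth}
Almost surely, $J_u$ lies in a $\sigma^u$-sparse set determined by $(\Omega_k,G_u,\sigma^u)$. Moreover,
\[
I\big(M_u;\bar Y_u\,\big|\,\sigma^u,[S_k]_{\sigma^u},A,\cH\big)\le c\Lambda\,\E|\cT_u|.
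\]
\end{lemma}
\begin{proof}
We omit the index $u$. For a $\sigma$-box $Q$, let $Q^\cA$ be the $(\sigma-1_\cA)$-box containing it. Let $E$ be the union of all $Q$ such that
\[
\nu(Q)\ge B^{-(2N_r-1/q)|\cA|}\nu(Q^\cA)>0\quad\text{for every }\cA\subset\supp\sigma.
\]
Summing masses inside $Q^\cA$ shows that $E$ is sparse. By \eqref{eq:depth}, $E$ contains $J$.

For the second claim, condition on $(A,\cH)$. Put $\bar q=q1_\cT$ and $g=\E|\bar q-\sigma|\le q|\cT|$. The boxes $[J]_\sigma$ and $[S_k]_\sigma$ locate $\mathbf{H}(t)\mathbf{s}(t)$ within distance $O(B^{1-\sigma_t})$. Hence
\[
H(\bar Y|\sigma,[S_k]_\sigma)\le H([J]_\sigma|\sigma)+2N_r\Lambda g+c\Lambda|\cT|.
\]
The pair $(M,S_k)$ is independent of $J$, and $\sigma$ is a function of $[J]_{\bar q}$. Given $S_k$, the output $\bar Y$ determines $[J]_{\bar q}$ up to $c^{|\cT|}$ choices. Hence
\[
H(\bar Y|\sigma,[S_k]_\sigma,M)\ge H(\bar Y|\sigma,S_k,M)\ge H([J]_{\bar q}|\sigma)-c|\cT|.
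\]
Finally, comparing $\sigma$ with $\bar q$ in \eqref{eq:depth} and using \eqref{eq:kraft},
\begin{align*}
H([J]_{\bar q}|\sigma)-H([J]_\sigma|\sigma)&=\E[-\log\nu([J]_{\bar q})]-H(\sigma,[J]_\sigma)\\
&\ge(2N_r-1/q)\Lambda g-|\cT|\log(q+1).
\end{align*}
The three inequalities bound the mutual information by $\Lambda g/q+c\Lambda|\cT|=O(\Lambda|\cT|)$.
\end{proof}

\subsection{Attainable Depth via User Selection}

Let $\cW$ contain each slot independently with probability $1/q$. Take $\cW$ and $\phi$ independent of each other and of the network. The virtual observer is given
\[
\cO=(\phi,\phi(S),\cW,S_\cW),\qquad S_\cW=(\mathbf{s}(t))_{t\in\cW}.
\]
The following lemma is the core of the converse. Its right side charges only for naming a chosen part of the depth profile. The positions of the user's other slots, which could cost $\log N$ bits each, are absorbed by $\cW$.

\begin{lemma}\label{lem:main}
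Let $u\in\cU_k$, and let $\gamma$ be any random profile, determined by the messages and channels, with $\gamma_t\in\{0,\sigma^u_t\}$ for all $t$. Then
\[
H([S]_\gamma|\gamma,\cO,\Omega_k)\le H(\gamma)+c\Lambda\,\E|\cT_u|.
\]
\end{lemma}
\begin{proof}
We condition on $\Omega_k$ throughout and average at the end, using $H(\gamma|\Omega_k)\le H(\gamma)$. We omit the index $u$ and put $T=\E|\cT|$. The pair $(G,\cT)$ is a function of $\cH_k$. It is therefore independent of $S_{-k}$, and $G\sim\mathsf{P}_0$.

\emph{Step 1: masking the own signal.} Add an independent uniform mask to the digits of $S_k$, digit by digit modulo $B$. For a fixed mask, this permutes the cubes of every size and preserves the law of $\phi$. So the entropy to be bounded is unchanged if $S$ is replaced by its masked version and the mask is added to the conditioning. Dropping the mask from the conditioning can only increase it. We keep $\sigma$ and $\gamma$ as they are. Hence we may assume that all of $S$ is independent of $(G,\cT)$.

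\emph{Step 2: coupling.} The entropy to be bounded involves only $(S,\gamma,\cW,\phi)$. We may therefore couple $\cW$ with the other variables, provided that it stays independent of $(S,\gamma)$. Apply Lemma~\ref{lem:plant} with $\cV=\supp\sigma$ and $Z=(S,\gamma)$, and draw $\cW$ from its conditional law given $(\cV,Z)$. The hash stays independent of everything. Put
\[
F=\cV\setminus\cW,\qquad\omega=\sigma1_F,\qquad C=(\gamma,\cW,\omega).
\]
Then $I(G,\cT,\sigma;\cW,F|S,\gamma)\le T\log(2q)$. Since $I(G;S)=0$, the chain rule gives
\begin{align}
I(G;S,C)&\le H(\gamma)+I(G;\cW,F|S,\gamma)+H(\omega|F)\nonumber\\
&\le H(\gamma)+2T\log(2q).\label{eq:luck}
\end{align}
Next, $\omega$ is a function of $(\sigma,\cW)$, and $(\sigma_t,\gamma_t)$ takes at most $2q+1$ values for $t\in\cT$. Using $I(S;G,\cT)=0$ and $I(S,\gamma;\cW)=0$,
\begin{align}
I(S;G,\cT,\sigma,C)&\le H(\sigma,\gamma|G,\cT)+I(S,\gamma,G,\cT,\sigma;\cW)\nonumber\\
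&\le2T\log(2q+1).\label{eq:dep}
\end{align}

\emph{Step 3: reduction to $F$.} The box $[S]_\gamma$ is determined by $C$, $S_\cW$ and $[S]_\omega$. Also, $I([S]_\gamma;\omega|\gamma,\cO)\le I(S;\omega|\gamma,\cW)\le I(S;C)$. By \eqref{eq:dep},
\[
H([S]_\gamma|\gamma,\cO)\le H([S]_\omega|C,S_\cW,\phi,\phi(S))+c\Lambda T.
\]
Apply Lemma~\ref{lem:hash} to the conditional law of $S$ given $(C,S_\cW)$, and put $C'=(C,S_\cW,\Xi)$. This is a function of $(S,C)$, and
\begin{equation}\label{eq:step3}
H([S]_\gamma|\gamma,\cO)\le\E\big[\log(1/p)-\kappa\Lambda|\omega-\rho|\big]+c\Lambda T.
\end{equation}

\emph{Step 4: using the gaps.} Fix a value of $C'$. The sequence $S_{-k}$ lies in one $\rho$-box. Since $S_k$ has at most $B^{2N_t|\omega-\rho|}$ possible $\omega$-boxes, each $\omega$-box of $S_{-k}$ has probability at most $pB^{2N_t|\omega-\rho|}$.

The interference in the slots of $\cW$ is now determined by $G$. Slice the sparse set of Lemma~\ref{lem:depth} at these values. We obtain an $\omega$-sparse set that is determined by $(G,\sigma)$ and contains $GS_{-k}$. Apply Lemma~\ref{lem:proj} with $V=S_{-k}$ and $Z=\sigma$, and average over $C'$. As $G\sim\mathsf{P}_0$, the average divergence equals $I(G;C')$. Therefore
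\[
\E\big[\log(1/p)-\kappa\Lambda|\omega-\rho|\big]\le I(G;C')+cq^2I(S;G,\sigma|C')+c\Lambda T.
\]
Because $C'$ includes $C$ and is a function of $(S,C)$, we have $I(G;C')\le I(G;S,C)$ and $I(S;G,\sigma|C')\le I(S;G,\sigma|C)$. Now use \eqref{eq:luck}, \eqref{eq:dep} and $q^2\log q=O(\Lambda)$ in \eqref{eq:step3}.
\end{proof}

\section{Fundamental Limit of Multiuser Diversity}

We now charge each slot to a single user of the whole network, namely one whose profile is deepest there.

\begin{theorem}\label{thm:conv}
There is a constant $c=c(K,N_t,N_r)$ such that, for $P\ge c$, $\log N\le(\log P)^2$ and every $m$, all achievable rates satisfy
\begin{align}
\R_k&\le N_t\log P+cm(\log P)^{3/4},\label{eq:single}\\
\sum_{k=1}^K\R_k&\le(N_t+N_r)\log P+\log N+cm(\log P)^{3/4}.\label{eq:sum}
\end{align}
\end{theorem}
\begin{proof}
The messages are independent given $\cH$. Thus any discrete variable $\Gamma$ satisfies
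\begin{equation}\label{eq:genie}
\sum_uI(M_u;A,\Gamma|\cH)\le H(A,\Gamma|\cH)\le cn+H(\Gamma|A,\cH).
\end{equation}
For $u\in\cU_k$, we have $I(M_u;\bar Y_u|S_k,A,\cH)=0$. Lemma~\ref{lem:red} and \eqref{eq:genie} with $\Gamma=S_k$ then give \eqref{eq:single}, since $H(S_k)\le2N_tnq\Lambda$.

For \eqref{eq:sum}, let $\Sigma=(\sigma^u)_u$ collect the profiles of all $KN$ users. Put $\tau_t=\max_u\sigma^u_t$ and $\Gamma=(\Sigma,[S]_\tau)$. For $u\in\cU_k$, the variable $\Gamma$ determines $(\sigma^u,[S_k]_{\sigma^u})$. Lemma~\ref{lem:depth} therefore gives
\[
I(M_u;A,\bar Y_u|\cH)\le I(M_u;A,\Gamma|\cH)+c\Lambda\,\E|\cT_u|.
\]
We have $\sum_u|\cT_u|\le Kmn$, and so $H(\Sigma|\cH)\le Kmn\log(q+1)$. By Lemma~\ref{lem:red} and \eqref{eq:genie},
\begin{equation}\label{eq:a}
n\sum_k\R_k\le H([S]_\tau|\Sigma,A,\cH)+cmn\Lambda+o(n).
\end{equation}

Revealing $\cO$ lowers the entropy in \eqref{eq:a} by at most
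\begin{equation}\label{eq:b}
H(\phi(S))+H(S_\cW|\cW)\le n\kappa q\Lambda+2KN_tn\Lambda\le n(N_t+N_r)\log P+cn\Lambda.
\end{equation}
For each slot $t$, set $\gamma^u_t=\tau_t$ for the first user attaining the maximum, and $\gamma^u_t=0$ for all other users. The profiles $\gamma^u$ are functions of $\Sigma$, and the boxes $[S]_{\gamma^u}$ together determine $[S]_\tau$. Lemma~\ref{lem:main} yields
\begin{equation}\label{eq:c}
H([S]_\tau|\Sigma,A,\cH,\cO)\le\sum_uH(\gamma^u)+cmn\Lambda.
\end{equation}
Let $p_{u,t}=\Pr[\gamma^u_t>0]$, so that $\sum_up_{u,t}\le1$. The function $x\log(eq/x)$ is concave and increasing on $[0,1]$. Hence
\begin{equation}\label{eq:d}
\sum_uH(\gamma^u)\le\sum_t\sum_up_{u,t}\log\frac{eq}{p_{u,t}}\le n\log(eqKN).
\end{equation}
Combine \eqref{eq:a}--\eqref{eq:d}, let $n\to\infty$, and use \eqref{eq:par}.
\end{proof}

\section{A User Selection Scheme Attaining the Limit}

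In this section, each selected user removes its interference by a modulo operation and obtains a short hash of its own transmitter's signal. The transmitter chooses that signal so that all the hashes carry the intended symbols.

We use $K'$ \emph{full} transmitters and, if $\theta>0$, one \emph{partial} transmitter. The others are silent. Here $0\le\theta<1$ and $K'+\theta\le K$. We assume
\[
\Delta\triangleq(K'-1)N_t-N_r\ge0,\qquad\text{and put}\qquad\alpha_0=\Delta+\theta N_t.
\]
Fix a large integer $r$. Let $r_0=\lfloor\theta r\rfloor-3$ if $\theta>0$, and $r_0=0$ otherwise. Let $b=\lfloor(P/2N_t)^{1/(2r+8)}\rfloor$. Constants in this section may depend on $r$, but not on $P$.

\subsection{Signal Constellations}

Put $\ell_k=r$ for a full transmitter and $\ell_k=r_0$ for the partial one. Transmitter $k$ sends $\mathbf{x}_k=b^{r+4}\mathbf{s}_k$ with $\mathbf{s}_k\in\cX_k$. The set $\cX_k$ consists of the vectors whose real coordinates have the form
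\[
\sum_{j=1}^{\ell_k}a_jb^{-j},\qquad a_j\in\{0,\dots,b-1\},\quad a_j=0\text{ for }r_0<j\le r_0+3.
\]
The power constraint holds, and $|\cX_k|\ge b^{2N_t(\ell_k-3)}$. For a full transmitter, the three zero digits ensure that
\begin{equation}\label{eq:lattice}
b^{\ell+1}\mathbf{s}_k\in\Zi^{N_t}+O(b^{-2})\qquad\text{for }\ell\in\{r_0,r\}.
\end{equation}
For the partial transmitter, $b^{r_0}\mathbf{s}_k\in\Zi^{N_t}$.

\subsection{User Selection and Postprocessing}

For each active transmitter $k$, designate $N_r$ antennas among the full transmitters other than $k$. This is possible because $\Delta\ge0$. Let $\mathbf{F}$ be the square channel matrix from these antennas to $u\in\cU_k$, and let $\mathbf{e}_1$ be the first unit vector. The user forms $\mathbf{v}_u^\dagger=b^{\ell_k+1}\mathbf{e}_1^\dagger\mathbf{F}^{-1}$. It is \emph{eligible} if the following conditions hold.
\begin{enumerate}
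\item All singular values of $\mathbf{F}$ lie in $[1/2,2]$.
\item The channel $\mathbf{g}$ from each remaining antenna of a full interferer satisfies $|\mathbf{v}_u^\dagger\mathbf{g}|\le b^{-2}$.
\item For the channel $\mathbf{g}$ from each antenna of a partial interferer, $\mathbf{v}_u^\dagger\mathbf{g}$ is within $b^{-2}$ of $b^{r_0}\Zi$.
\end{enumerate}
The transmitter selects its first $m_k=N_t(\ell_k-3)-1$ eligible users. If there are fewer, it selects nobody and sends an arbitrary point of $\cX_k$.

\begin{lemma}\label{lem:elig}
If $\alpha\ge\alpha_0$, each active transmitter has at least $m_k$ eligible users with probability tending to one.
\end{lemma}
\begin{proof}
Condition 1 has a fixed positive probability and gives $b^{\ell_k+1}/2\le\|\mathbf{v}_u\|\le2b^{\ell_k+1}$. Given $\mathbf{F}$, the variables $\mathbf{v}_u^\dagger\mathbf{g}$ are independent and $\mathcal{CN}(0,\|\mathbf{v}_u\|^2)$. Each requirement in condition 2 therefore has probability at least $cb^{-2(\ell_k+3)}$. Each requirement in condition 3 has probability at least $cb^{-2(r_0+2)}$, as $\|\mathbf{v}_u\|\ge b^{r_0}$.

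Thus a user is eligible with probability at least $cb^{-2\zeta}$, where
\[
\zeta\le
\begin{cases}
\Delta(r+3)+N_t\theta r&\text{for a full transmitter},\\
(\Delta+N_t)(r_0+3)\le(\Delta+N_t)\theta r&\text{for the partial transmitter}.
\end{cases}
\]
In both cases $\zeta\le\alpha_0(r+3)$. If $\alpha_0>0$, then $N\ge b^{2\alpha_0(r+4)-o(1)}$, so $Nb^{-2\zeta}\to\infty$. If $\alpha_0=0$, then $\zeta=0$ and $N\to\infty$. The binomial number of eligible users thus tends to infinity in probability.
\end{proof}

Let $\mathbb{T}=\mathbb{C}/\Zi$. A selected user computes $\hat w_u=b^{-(r+4)}\mathbf{v}_u^\dagger\mathbf{y}_u$ in $\mathbb{T}$. The first designated antenna contributes a Gaussian integer plus $O(b^{-2})$ by \eqref{eq:lattice}, and the other designated antennas are nulled. By conditions 2 and 3, every remaining interfering antenna also contributes a Gaussian integer plus $O(b^{-2})$. Hence
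\begin{equation}\label{eq:eff}
\hat w_u=\boldsymbol\beta_u^\dagger\mathbf{s}_k+O(b^{-2})+\tilde z_u\pmod{\Zi},\qquad\boldsymbol\beta_u^\dagger=\mathbf{v}_u^\dagger\mathbf{H}_{u,k},
\end{equation}
where $\tilde z_u$ is Gaussian with variance at most $4b^{-6}$. The transmitter needs only one eligibility bit from each user and $\boldsymbol\beta_u$ from each selected user.

\subsection{Intra-cell Precoding and Achievable DoF}

Let $\square\subset\mathbb{T}$ be the square of side $1/b$ centered at the origin.

\begin{lemma}\label{lem:cover}
Give the $m_k$ selected users independent uniform symbols $w_u\in\mathbb{T}$. With probability tending to one, some $\mathbf{s}\in\cX_k$ satisfies $\boldsymbol\beta_u^\dagger\mathbf{s}-w_u\in\square$ for all of them.
\end{lemma}
\begin{proof}
Condition on the interfering channels, which determine the selection. The vectors $\boldsymbol\beta_u$ are then independent and $\mathcal{CN}(0,\|\mathbf{v}_u\|^2\mathbf{I})$. On $\mathbb{T}^{m_k}$, define
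\[
\psi=b^{2m_k}1_{\square^{m_k}},\qquad g(w)=\frac1{|\cX_k|}\sum_{\mathbf{s}\in\cX_k}\psi\big((\boldsymbol\beta_u^\dagger\mathbf{s})_u-w\big).
\]
The search fails only if $g(w)=0$, which has probability at most $\E\|g-1\|_2^2$. By Parseval's identity, this expectation equals
\[
\sum_{\xi\in\Zi^{m_k}\setminus\{0\}}\frac{|\hat\psi(\xi)|^2}{|\cX_k|^2}\sum_{\mathbf{s},\mathbf{s}'}\exp\Big(-\pi^2\|\mathbf{s}-\mathbf{s}'\|^2\sum_u|\xi_u|^2\|\mathbf{v}_u\|^2\Big).
\]
For $\mathbf{s}\ne\mathbf{s}'$ we have $\|\mathbf{s}-\mathbf{s}'\|\,\|\mathbf{v}_u\|\ge b/2$. The expression is therefore at most $b^{2m_k}(|\cX_k|^{-1}+e^{-b^2})$. This tends to zero because $|\cX_k|\ge b^{2m_k+2}$.
\end{proof}

\begin{theorem}\label{thm:ach}
If $\alpha\ge\alpha_0$, then $\cD(\alpha)$ contains every tuple that assigns $N_t$ to $K'$ transmitters, $\theta N_t$ to one further transmitter when $\theta>0$, and zero to the rest.
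\end{theorem}
\begin{proof}
Give every user a random codebook with independent uniform symbols in $\mathbb{T}$. In each slot, the transmitter sends a point provided by Lemma~\ref{lem:cover} for the current symbols of the selected users. If none exists, it sends an arbitrary point of $\cX_k$.

Averaged over the other codebooks, user $u$ sees a memoryless channel with input $w_u$. The output is $\hat w_u$ if the user is selected and an erasure otherwise. By random coding, all users simultaneously achieve the mutual informations of these channels.

Let $\mathcal{E}_u$ be the event that $u$ is selected and $\hat w_u-w_u\in2\square$. Selection is independent of $w_u$. Conditioning on whether $\mathcal{E}_u$ occurs shows that the mutual information is at least
\[
\Pr[\mathcal{E}_u]\log(b^2/4)-\Pr[u\text{ is selected}].
\]
By Lemmas~\ref{lem:elig} and \ref{lem:cover} and by \eqref{eq:eff}, $\sum_{u\in\cU_k}\Pr[\mathcal{E}_u]\to m_k$. Transmitter $k$ thus achieves $m_k/(r+4)$ DoF with $m\le N_tr$. As $r\to\infty$, this tends to $N_t$ for a full transmitter and to $\theta N_t$ for the partial one.
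\end{proof}

\section{DoF Region and Optimal User Scaling}

\subsection{Single-antenna Transmitters}

The converse and the scheme meet for every user scaling exponent.

\begin{theorem}\label{thm:simo}
For $N_t=1$, $N_r<K$ and every $\alpha\ge0$,
\[
\cD(\alpha)=\Big\{(d_1,\dots,d_K)\in[0,1]^K:\ \sum_{k=1}^Kd_k\le N_r+1+\alpha\Big\}.
\]
In particular, DoF $d\in[0,1]$ per transmitter is achievable if and only if $\alpha\ge Kd-N_r-1$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:conv} gives the outer bound. For the inner bound, write $\min\{K,N_r+1+\alpha\}=K'+\theta$ with $K'$ an integer and $0\le\theta<1$. Then $\Delta\ge0$ and $\alpha_0\le\alpha$. A vertex of the stated polytope has at most one coordinate strictly between zero and one. Every vertex is therefore dominated by a tuple of Theorem~\ref{thm:ach}, and time sharing completes the proof.
\end{proof}

\subsection{Extension to Multiple Transmit Antennas}

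\begin{theorem}\label{thm:mimo}
For $N_r\le(K-1)N_t$ and every $\alpha\ge0$,
\[
\cD(\alpha)\subset\Big\{(d_1,\dots,d_K)\in[0,N_t]^K:\ \sum_{k=1}^Kd_k\le N_t+N_r+\alpha\Big\}.
\]
Equality holds whenever $\alpha\ge N_t\lceil N_r/N_t\rceil-N_r$. This covers every $\alpha$ if $N_t$ divides $N_r$, and every $\alpha\ge N_t-1$ in general.
\end{theorem}
\begin{proof}
The inclusion follows from Theorem~\ref{thm:conv}. Write $\min\{KN_t,N_t+N_r+\alpha\}=(K'+\theta)N_t$, with $K'$ an integer and $0\le\theta<1$. The condition on $\alpha$ gives $K'-1\ge\lceil N_r/N_t\rceil$, so $\Delta\ge0$. Also $\alpha_0=(K'+\theta)N_t-N_t-N_r\le\alpha$. As before, the tuples of Theorem~\ref{thm:ach} dominate all vertices.
\end{proof}

When the number of users is fixed, the restriction on user selection disappears.

\begin{corollary}
Let $N$ be fixed, and let every user receive in every slot. The sum DoF is at most $N_t+N_r$ for every $K$. If $N_t$ divides $N_r$, it tends to $N_t+N_r$ as $N\to\infty$.
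\end{corollary}
\begin{proof}
The bound is \eqref{eq:sum} with $m=N$. For the limit, use the scheme with $K'=1+N_r/N_t$ and $\theta=0$. Eligibility then reduces to condition 1, whose probability does not depend on $P$. The proof of Theorem~\ref{thm:ach} gives each full transmitter $m_k/(r+4)$ DoF, multiplied by the probability of having $m_k$ eligible users. Let $N\to\infty$ and then $r\to\infty$.
\end{proof}

\section{Numerical Comparison}

For $N_t=1$ and $K'>N_r$ active transmitters, the law of \cite{LCR} gives the sum DoF $K'\min\{1,\alpha/(K'-N_r)\}$. Zero-forcing with $N_r$ active transmitters gives $N_r$. None of these values exceeds $N_r+\alpha$. The optimum is therefore larger by at least one DoF for all $\alpha\le K-N_r-1$. The table evaluates these formulas for $(K,N_r)=(8,2)$.

\begin{center}
\begin{tabular}{l|ccccc}
User exponent $\alpha$&0&1&2.5&5&6\\\hline
Law of \cite{LCR}, all transmitters active&0&1.33&3.33&6.67&8\\
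Law of \cite{LCR} or zero-forcing, best $K'$&2&3&4.17&7&8\\
Optimum over all codes (Theorem~\ref{thm:simo})&3&4&5.5&8&8
\end{tabular}
\end{center}

\section{Conclusions}

We determined the tradeoff between DoF and user scaling in the IBC with intra-cell channel knowledge. No code exceeds $N_t+N_r+\alpha$ sum DoF with $P^\alpha$ users per transmitter. Selecting users whose interference falls on a lattice attains this limit, up to the interference-free bound. This holds for every $\alpha$ with single-antenna transmitters, and for $\alpha\ge N_t\lceil N_r/N_t\rceil-N_r$ in general.

Our results do not settle three cases. The first is the remaining range of small $\alpha$ when $N_t$ does not divide $N_r$. The second is the exact region for a prescribed $m$ such as $m=1$, or for $m$ growing as a power of $P$. The third is block fading: identity \eqref{eq:char} uses independence across slots, and coherence time is known to affect DoF in related problems \cite{DJ2}.

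\begin{thebibliography}{99}
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{SHT} C. Suh, M. Ho, and D. Tse, ``Downlink interference alignment,'' arXiv:1003.3707.
\bibitem{JPS} B. C. Jung, D. Park, and W.-Y. Shin, ``Opportunistic interference mitigation achieves optimal degrees-of-freedom in wireless multi-cell uplink networks,'' arXiv:1006.2380.
\bibitem{LC} J. H. Lee and W. Choi, ``On the achievable DoF and user scaling law of opportunistic interference alignment in 3-transmitter MIMO interference channels,'' arXiv:1109.6541.
\bibitem{LCR} J. H. Lee, W. Choi, and B. D. Rao, ``Multiuser diversity in interfering broadcast channels: Achievable degrees of freedom and user scaling law,'' arXiv:1111.1051.
\bibitem{NZH} H. D. Nguyen, R. Zhang, and H. T. Hui, ``Multi-cell random beamforming: Achievable rate and degrees of freedom region,'' arXiv:1205.5849.
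\bibitem{YSJSP} H. J. Yang, W.-Y. Shin, B. C. Jung, C. Suh, and A. Paulraj, ``Opportunistic downlink interference alignment,'' arXiv:1312.7198.
\bibitem{TW} A. Tajer and X. Wang, ``$(n,K)$-user interference channels: Degrees of freedom,'' arXiv:1007.3676.
\bibitem{DJ} A. G. Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT,'' arXiv:1403.1541.
\bibitem{WSV} Y. Wu, S. Shamai, and S. Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{Fal} K. J. Falconer, ``Hausdorff dimension and the exceptional set of projections,'' \emph{Mathematika}, vol. 29, 1982.
\bibitem{MNSZ} E. Mossel, J. Niles-Weed, N. Sun, and I. Zadik, ``A second moment proof of the spread lemma,'' arXiv:2209.11347.
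\bibitem{Rao} A. Rao, ``Coding for sunflowers,'' \emph{Discrete Analysis}, 2020:2.
\bibitem{Tao} T. Tao, ``The sunflower lemma via Shannon entropy,'' blog post, 2020.
\bibitem{GPW} M. G\"o\"os, T. Pitassi, and T. Watson, ``Query-to-communication lifting for BPP,'' in \emph{Proc. IEEE FOCS}, 2017.
\bibitem{NG} B. Nazer and M. Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{HC} S.-N. Hong and G. Caire, ``Compute-and-forward strategies for cooperative distributed antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{Mar} K. Marton, ``A coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{KM} R. Kaufman and P. Mattila, ``Hausdorff dimension and exceptional sets of linear transformations,'' \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, vol. 1, 1975.
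\bibitem{DJ2} A. G. Davoodi and S. A. Jafar, ``Network coherence time matters: Aligned image sets and the degrees of freedom of interference networks with finite precision CSIT and perfect CSIR,'' arXiv:1705.02775.
\end{thebibliography}

\end{document}
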